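\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\MapS}{\operatorname{Map}_{\mathcal S}}
\newcommand{\MapT}{\operatorname{Map}_{\mathcal T}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\Sinfty}{\Sigma^{\infty}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
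\newcommand{\xla}{\xleftarrow}

\begin{document}

\title[Products in resolutions of mapping spaces]{Products in polynomial resolutions of mapping spaces, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite complex $K$, Arone constructed an explicit tower $P^K(X)$ under the suspension spectrum of the space of based maps from $K$ to $X$. Ahearn and Kuhn proved that $P^{K\vee L}(X)$ is equivalent to the smash product of the towers $P^K(X)$ and $P^L(X)$, and that the equivalence is given on fibers by transfers. This puts a diagonal on $P^K(X)$.

We give a short proof of these theorems. Both towers are polynomial in the pair $(K,L)$, so it is enough to compare their $k^{th}$ stages when $K$ and $L$ are finite sets with at most $k$ points between them, basepoints aside. There each stage is the suspension spectrum of the mapping space itself. The transfer formula is checked on sets with exactly $k$ points, where it says that a diagonal followed by a projection is the identity. No norm maps, equivariant cell structures or connectivity estimates are used.
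\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $K$ be a finite based CW complex, $X$ a based space, and $\MapT(K,X)$ the space of based maps between them. G.~Arone \cite{arone} constructed a tower of spectra $P^K(X)$ and a map $e^K$ to it,
$$\Sinfty\MapT(K,X)_+\xra{\ e^K\ }\bigl(\cdots\ra P^K_2(X)\ra P^K_1(X)\ra P^K_0(X)\bigr),$$
and showed that this is the Goodwillie tower \cite{goodwillie3} in the variable $X$. For the homotopy fiber $F^K_k(X)$ of $P^K_k(X)\ra P^K_{k-1}(X)$ there is a natural equivalence
\begin{equation}\label{fiber}
F^K_k(X)\simeq D^K_k(X):=\MapS(K^{(k)},X^{\sm k})_{h\Sigma_k}.
\end{equation}
In this formula $\MapS$ is the spectrum of stable maps, and $K^{(k)}$ is $K^{\sm k}$ with its fat diagonal collapsed to a point.

S.~Ahearn and N.~Kuhn \cite{ak} found the multiplicative structure of this tower, which is the source of the products in its cohomology spectral sequence. Our purpose is to give a simpler proof of their result, starting from the definition of $P^K(X)$. The equivalence (\ref{fiber}) is proved along the way. We do not revisit the separate results of \cite{ak} on smashing, evaluation and little cubes.

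\subsection{The Product and Diagonal Theorems}

Write $F_k(P)$ for the $k^{th}$ fiber of a tower $P$, with $P_{-1}=*$. The smash product of towers $P$ and $Q$ is defined by
$$(P\sm Q)_k=\holim_{i+j\le k}P_i\sm Q_j,$$
and its $k^{th}$ fiber is $\prod_{i+j=k}F_i(P)\sm F_j(Q)$; see Lemma~\ref{tower lemma}.

\begin{thm}[Ahearn--Kuhn]\label{product thm}
For finite based CW complexes $K$ and $L$ there is an equivalence of towers
$$\mu:P^{K\vee L}(X)\xra{\sim}P^K(X)\sm P^L(X),$$
natural in $K$, $L$ and $X$, for which the following hold.
\begin{enumerate}
\item This square of natural transformations commutes:
$$\xymatrix{
\Sinfty\MapT(K\vee L,X)_+\ar@{=}[d]\ar[rr]^-{e^{K\vee L}}&&P^{K\vee L}(X)\ar[d]^{\mu}\\
\Sinfty\MapT(K,X)_+\sm\Sinfty\MapT(L,X)_+\ar[rr]^-{e^K\sm e^L}&&P^K(X)\sm P^L(X).}$$
\item For $i+j=k$, let $\mu_{i,j}:F_k^{K\vee L}(X)\ra F_i^K(X)\sm F_j^L(X)$ be the $(i,j)$ component of the map on $k^{th}$ fibers. Under (\ref{fiber}), it is naturally homotopic to the composite
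\begin{align*}
\tau_{i,j}:\ D_k^{K\vee L}(X)&\xra{\Tr}\MapS((K\vee L)^{(k)},X^{\sm k})_{h(\Sigma_i\times\Sigma_j)}\\
&\xra{\iota^*}\MapS(K^{(i)}\sm L^{(j)},X^{\sm k})_{h(\Sigma_i\times\Sigma_j)}\xla{\sim}D_i^K(X)\sm D_j^L(X).
\end{align*}
Here $\Tr$ is the transfer, $\iota:K^{(i)}\sm L^{(j)}\ra(K\vee L)^{(k)}$ is the inclusion, and the last map smashes two functions together.
\end{enumerate}
\end{thm}

The fold map $\nabla:K\vee K\ra K$ then yields a diagonal on the tower.

\begin{thm}[Ahearn--Kuhn]\label{diagonal thm}
The map $\Psi=\mu\circ\nabla^*:P^K(X)\ra P^K(X)\sm P^K(X)$ satisfies the following.
\begin{enumerate}
\item There is a natural homotopy $\Psi\circ e^K\simeq(e^K\sm e^K)\circ\Sinfty\Delta_+$, where $\Delta$ is the diagonal of $\MapT(K,X)$.
\item Under (\ref{fiber}), the $(i,j)$ component of $\Psi$ on $k^{th}$ fibers is naturally homotopic to
\begin{align*}
D_k^K(X)&\xra{\Tr}\MapS(K^{(k)},X^{\sm k})_{h(\Sigma_i\times\Sigma_j)}\\
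&\xra{\pi^*}\MapS(K^{(i)}\sm K^{(j)},X^{\sm k})_{h(\Sigma_i\times\Sigma_j)}\xla{\sim}D_i^K(X)\sm D_j^K(X),
\end{align*}
where $\pi:K^{(i)}\sm K^{(j)}\ra K^{(k)}$ is the quotient map.
\end{enumerate}
\end{thm}

\subsection{Interpolation}

One can prove Vandermonde's identity
$$\binom{x+y}{k}=\sum_{i+j=k}\binom xi\binom yj$$
by noting that both sides have total degree at most $k$, and evaluating at the pairs of natural numbers with $x+y\le k$. Each side is $0$ if $x+y<k$ and $1$ if $x+y=k$. We prove Theorem~\ref{product thm} in the same way, with $K$ and $L$ in place of $x$ and $y$.

The proof in \cite{ak} has three main ingredients. The first is a skeletal filtration of the diagram of smash powers of $K$, with a free $\Sigma_k$--cell structure on $K^{\sm k}$ relative to the fat diagonal. The second is the computation of a filtered left Kan extension along disjoint union of sets, with a cofibrancy argument comparing a colimit to a homotopy colimit. (Kuhn \cite{kuhn} gets a dual wedge formula for ring spectra from a similar Kan extension.) The third is a theory of norm maps, including the Adams isomorphism and its compatibility with transfers. Interpolation replaces all three. The symmetric groups now enter only through their action on a single free orbit.

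Part (1) of Theorem~\ref{product thm} can also be approached through the variable $X$, using the product rule for Goodwillie towers of Hahn and Yuan \cite{hy}; see Blans and Blom \cite{bb} for a recent strengthening at the level of derivatives. That route needs Goodwillie's theory, and Arone's theorem that $P^K(X)$ is the Goodwillie tower, and it leaves the map on fibers to be matched with the formula in (2). We use none of these results.

The interpolation principle is not new. It originates, as does the device of punching holes, in Weiss's manifold calculus \cite{weiss}. Malkiewich \cite{malkiewich} established it for contravariant functors of one finite complex. Generalizing an observation of Arone, he also showed, using cell structures on diagrams, that Arone's tower is the interpolating tower in the variable $K$. What we add is the observation that interpolation in the pair $(K,L)$ gives the whole Product Theorem, transfers included, together with an explicit contraction (Lemma~\ref{pigeonhole}) that makes those cell structures unnecessary. The form of the principle that we need is proved in full.

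\subsection{Organization of the paper}

Section~\ref{background} fixes conventions and records two elementary lemmas. Section~\ref{model} defines the tower and evaluates it on finite sets. The interpolation principle is proved in section~\ref{interpolation}, and the two theorems in section~\ref{products}. Section~\ref{compatibility}, which the proofs do not use, compares our maps with those of \cite{ak}.

\section{Background material on spectra}\label{background}

\subsection{Conventions}

Spaces are compactly generated, and $X$ has a nondegenerate basepoint. Spectra are those of \cite{lms}. We write $\MapS(A,Y)$ for the function spectrum from a based space $A$ to a spectrum $Y$; a space in the second slot stands for its suspension spectrum. Fibers, limits, colimits and smash products of spectra are meant in the homotopy invariant sense. The one exception is the strict limit in Definition~\ref{arone defn}.

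Let $\K$ be the topological category of compact Hausdorff based spaces having the based homotopy type of a finite CW complex. A \emph{cofunctor} of $r$ variables is a homotopy coherent contravariant functor from $\K^r$ to spectra, that is, a functor of the associated $\infty$--categories. Every continuous contravariant functor gives one. We need only $r=1,2$. Natural transformations are also coherent, and $\Nat(G,F)$ is the space of them. They play the role of the zigzags called weak natural transformations in \cite{ak}, and $\mu$ will be exhibited as such a zigzag.

From category theory we use the Yoneda lemma and the standard properties of right Kan extension from a full subcategory \cite[\S4.3.2]{lurie}: it is right adjoint to restriction, it is given by the usual limit formula, it extends the given diagram, and it has the same limit as that diagram.

Our cofunctors also depend on $X$. To account for this, read `spectrum' as `functor from spaces $X$ to spectra', with all constructions made objectwise. No argument is affected, so everything will be natural in $X$, and we usually drop $X$ from the notation.

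\subsection{Total fibers}\label{total fibers}

Let $N$ be a finite set. The total fiber of a cube of spectra $U\mapsto Z_U$, $U\subseteq N$, is the fiber of $Z_\emptyset\ra\holim_{U\ne\emptyset}Z_U$. It is also the iterated fiber, taken one direction at a time \cite[\S1]{goodwillie2}. So it commutes with limits, with colimits, and with smashing with a spectrum.

Suppose $A$ is a compact Hausdorff based space with closed based subspaces $A_u$, $u\in N$. Put $A_U=\bigcap_{u\in U}A_u$, with $A_\emptyset=A$. The standard model \cite[Definition 1.1]{goodwillie2} for the total fiber of $U\mapsto\MapS(A_U,Y)$ is $\MapS(C,Y)$, where $C$ is the iterated mapping cone
\begin{equation}\label{cone}
C=\{\,t\sm z\mid z\in A_u\text{ whenever }t_u>0\,\}\ \subseteq\ [0,1]^{\sm N}\sm A,
\end{equation}
and $[0,1]$ has basepoint $1$. This model commutes with strict limits. It therefore applies equally when $A$, the $A_u$ and $Y$ are diagrams, and $\MapS$ is replaced by the spectrum of strict natural transformations.

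\subsection{Transfers}

Let $H\le G$ be finite groups and $Z$ a spectrum with $G$--action. The transfer is the composite
$$\Tr:Z_{hG}\ra\MapS(G/H_+,Z)_{hG}\xla{\sim}(G/H_+\sm Z)_{hG}\simeq Z_{hH}.$$
The first map comes from the diagonal, and the second from the inclusion of a finite wedge into the product.

We need to compute it in one case. Let $\Omega$ be a free transitive $G$--set and $Y$ a spectrum with trivial action. The inclusion of the wedge into the product gives an identification
\begin{equation}\label{torsor}
\MapS(\Omega_+,Y)_{hG}\xla{\sim}(\Omega_+\sm Y)_{hG}\simeq Y.
\end{equation}
The identification for $(G_1\times G_2,\Omega_1\times\Omega_2,Y_1\sm Y_2)$ is the smash product of those for the two factors.

\begin{lem}\label{transfer lemma}
Let $\Omega'\subseteq\Omega$ be an $H$--orbit. Under (\ref{torsor}), the composite
$$\MapS(\Omega_+,Y)_{hG}\xra{\Tr}\MapS(\Omega_+,Y)_{hH}\ra\MapS(\Omega'_+,Y)_{hH}$$
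is the identity of $Y$, naturally in $Y$ and in the pair $(\Omega,\Omega')$.
\end{lem}

\begin{proof}
For $Z=\Omega_+\sm Y$, the zigzag defining $\Tr$ is obtained by applying $\Omega_+\sm_G(-)$ to $Y\ra\prod_{G/H}Y\leftarrow\bigvee_{G/H}Y$. So it is
$$Y\xra{\text{diagonal}}\prod_{\Omega/H}Y\xla{\sim}\bigvee_{\Omega/H}Y.$$
Restriction to $\Omega'$ is the projection to the factor indexed by $\Omega'$.
\end{proof}

\subsection{Smash products of towers}

The next lemma is needed even to state Theorem~\ref{product thm}. The argument is essentially that of \cite[\S5.2]{ak}.

\begin{lem}\label{tower lemma}
There is a natural equivalence $F_k(P\sm Q)\simeq\prod_{i+j=k}F_i(P)\sm F_j(Q)$ whose $(i,j)$ component covers the projection $(P\sm Q)_k\ra P_i\sm Q_j$.
\end{lem}

\begin{proof}
Let $Z$ be the diagram $P_i\sm Q_j$ on the triangle $i+j\le k$, and $Z'$ the right Kan extension of its restriction to $i+j<k$. Then $F_k(P\sm Q)$ is the limit of the fiber of $Z\ra Z'$. This fiber vanishes except at the maximal elements $i+j=k$, so its limit is the product of its values there. At such an element $Z'_{i,j}$ is the limit over all $(a,b)<(i,j)$, which is the pullback of $Z_{i-1,j}\ra Z_{i-1,j-1}\leftarrow Z_{i,j-1}$. The value in question is thus the total fiber of the square $(P_i\ra P_{i-1})\sm(Q_j\ra Q_{j-1})$, namely $F_i(P)\sm F_j(Q)$.
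\end{proof}

\section{The Arone model}\label{model}

\subsection{Definition of the tower}

Let $\E_k$ be the category of the sets $\mathbf n=\{1,\dots,n\}$, $0\le n\le k$, and the surjections between them. A based space $K$ gives a contravariant functor $K^\sm$ on $\E_k$. Its value on $\mathbf n$ is $K^{\sm n}$, and a surjection $\alpha$ acts by $z\mapsto z\circ\alpha$.

\begin{defn}[\cite{arone}, in the form of \cite{ak}]\label{arone defn}
Let $P^K_k(X)=\MapS^{\E_k}(K^\sm,X^\sm)$, the spectrum of strict natural transformations from $K^\sm$ to $\Sinfty X^\sm$. The tower maps are restrictions. The map $e^K_k:\Sinfty\MapT(K,X)_+\ra P^K_k(X)$ is adjoint to $f\mapsto(f^{\sm n})_{n\le k}$.
\end{defn}

Both $P_k^K$ and $K^{(k)}$ are continuous in $K$. Replacing $K$ by a finite simplicial complex, one sees that $K^{(k)}$ has the homotopy type of a finite complex. This is why the last map in $\tau_{i,j}$ is an equivalence.

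\subsection{Values on finite sets}

For a finite set $S$ we have $\MapT(S_+,X)=X^S$. Let $q:\Sinfty X^S_+\ra\Sinfty X^{\sm S}$ be the projection.

\begin{lem}\label{finite sets}
If $|S|\le k$, then $e_k^{S_+}$ is an equivalence. If $|S|=k$, then so is the composite
\begin{equation}\label{F on sets}
F_k^{S_+}\ra P_k^{S_+}\xla[\sim]{\ e_k\ }\Sinfty X^S_+\xra{\ q\ }\Sinfty X^{\sm S}.
\end{equation}
\end{lem}

\begin{proof}
Sorting the functions $\mathbf n\ra S$ by their images gives $(S_+)^{\sm n}=\bigvee_{R\subseteq S}\operatorname{Surj}(\mathbf n,R)_+$. So, by the Yoneda lemma,
$$P_k^{S_+}=\prod_{R\subseteq S,\ |R|\le k}\Sinfty X^{\sm R}.$$
The tower maps forget factors, and the components of $e_k$ come from the projections $X^S_+\ra X^{\sm R}$. If $|S|\le k$, then $e_k$ is the smash product of $|S|$ copies of the splitting $\Sinfty X_+\simeq\mathbb S\times\Sinfty X$, where $\mathbb S$ is the sphere spectrum. If $|S|=k$, then $F_k^{S_+}$ is the factor with $R=S$.
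\end{proof}

Now consider $D_k^{S_+}$. If $|S|<k$, then $(S_+)^{(k)}$ is a point. If $|S|=k$, it is $(\Omega_S)_+$, where $\Omega_S$ is the free transitive $\Sigma_k$--set of bijections $\omega:\mathbf k\ra S$. In the factor of $\MapS((\Omega_S)_+,X^{\sm k})$ indexed by $\omega$, use $\omega$ to identify $X^{\sm k}$ with $X^{\sm S}$. This is equivariant for the trivial action on $X^{\sm S}$, so (\ref{torsor}) gives
\begin{equation}\label{D on sets}
D_k^{S_+}=\MapS((\Omega_S)_+,X^{\sm S})_{h\Sigma_k}\simeq\Sinfty X^{\sm S}.
\end{equation}
Both (\ref{F on sets}) and (\ref{D on sets}) are natural for bijections of $S$.

\section{The Interpolation Theorem}\label{interpolation}

The \emph{size} of a tuple $\bS$ of finite based sets is the total number of its points other than basepoints. Let $\Gamma_k\subset\K^r$ be the full subcategory of such tuples of size at most $k$, and $\B_k\subset\Gamma_k$ the groupoid of tuples of size $k$ and their isomorphisms. We pass to skeleta when forming limits.

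\subsection{The degree of a cofunctor}

\begin{defn}
A \emph{system of holes} in $\bK=(K_1,\dots,K_r)\in\K^r$ is a finite family $(O_u)_{u\in N}$, each member an open subset of one of the $K_s$, such that
\begin{enumerate}
\item the closures of the $O_u$ are disjoint and contain no basepoint, and
\item for each $U\subseteq N$, the tuple $\bK_U$ obtained by deleting the $O_u$ with $u\in U$ lies in $\K^r$.
\end{enumerate}
A cofunctor $F$ has \emph{degree $\le k$} if the cube $U\mapsto F(\bK_U)$ has trivial total fiber for every system of more than $k$ holes.
\end{defn}

By \S\ref{total fibers}, the cofunctors of degree $\le k$ are closed under limits, colimits and extensions. Our examples come from the pigeonhole principle.

\begin{lem}\label{pigeonhole}
For any spectrum $Y$ and any $\bS\in\Gamma_k$, the cofunctors
$$K\mapsto P_k^K,\qquad K\mapsto\MapS(K^{(k)},Y),\qquad\bK\mapsto\MapS(\K^r(\bS,\bK)_+,Y)$$
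have degree $\le k$.
\end{lem}

\begin{proof}
Each is a spectrum of maps out of a compact space $A$, or in the first case out of a diagram $A$ of such spaces. Apart from its basepoint, $A$ consists of lists $z=(z_1,\dots,z_n)$ of $n\le k$ points of $K_1\vee\dots\vee K_r$. Given holes $O_u$, let $A_u$ consist of the basepoint and the lists that avoid $O_u$. Replacing $\bK$ by $\bK_U$ replaces $A$ by $A_U$. So it suffices to contract the cone $C$ of (\ref{cone}) when there are more than $k$ holes.

By Urysohn's lemma, choose continuous functions $\rho_u:K_1\vee\dots\vee K_r\ra[0,1]$ such that $\rho_u$ vanishes on $O_u$ and the sets $\{\rho_u<1\}$ are disjoint. Put
$$\phi_u(z)=\min\{1,\rho_u(z_1),\dots,\rho_u(z_n)\},$$
and for $0\le\lambda\le1$ define
$$H_\lambda(t\sm z)=\bigl(\max\{t_u,\lambda\phi_u(z)\}\bigr)_{u\in N}\sm z.$$
The formula is continuous on pairs $(t,z)$ and preserves the pairs that are collapsed to the basepoint, so it is continuous on the quotient. It preserves $C$, because $\phi_u(z)>0$ implies $z\in A_u$. The map $H_0$ is the identity. Since $z$ has at most $k$ entries, it misses one of the sets $\{\rho_u<1\}$. For that $u$ we have $\phi_u(z)=1$, so $H_1$ is constant at the basepoint. Finally, $\phi_u(z)$ depends only on the set of entries of $z$, so in the first case $H_\lambda$ commutes with the action of surjections.
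\end{proof}

\subsection{Restriction to finite sets}

For a cofunctor $F$, let $\Lambda_kF$ be the right Kan extension of $F|_{\Gamma_k}$. Explicitly,
\begin{equation}\label{kan}
\Lambda_kF(\bK)=\operatorname{Tot}\Bigl([n]\mapsto\prod_{\bS_0\ra\cdots\ra\bS_n\text{ in }\Gamma_k}\MapS\bigl(\K^r(\bS_n,\bK)_+,F(\bS_0)\bigr)\Bigr).
\end{equation}
The $\Lambda_kF$ form a tower under $F$. The following theorem and its induction on cells are adapted from \cite{weiss} and \cite[\S2]{malkiewich}.

\begin{thm}\label{interpolation thm}
If $F$ has degree $\le k$, then $F\ra\Lambda_kF$ is an equivalence. Hence restriction $\Nat(G,F)\ra\Nat(G|_{\Gamma_k},F|_{\Gamma_k})$ is an equivalence for every cofunctor $G$.
\end{thm}

\begin{proof}
By (\ref{kan}) and Lemma~\ref{pigeonhole}, $\Lambda_kF$ has degree $\le k$. So the fiber $E$ of $F\ra\Lambda_kF$ has degree $\le k$, and it vanishes on $\Gamma_k$. We show that $E(\bK)\simeq*$ for every tuple $\bK$ of finite CW complexes, by induction on the top dimension $d$ of a cell and then on the number of $d$--cells. For $\bK\notin\Gamma_k$, it is enough to find $k+1$ holes such that the inductive hypothesis applies to each $\bK_U$ with $U\ne\emptyset$, since then $E(\bK)\simeq\holim_{U\ne\emptyset}E(\bK_U)\simeq*$.

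If $d=0$, take as holes any $k+1$ points other than basepoints.

If $d>0$, take $k+1$ small open balls centered along a diameter of one $d$--cell. Given $U\neq\emptyset$, cut the cell by $|U|-1$ parallel hyperplanes into convex pieces, each containing one of the deleted balls in its interior. Radial projection in each piece deformation retracts what is left of the cell onto the union of its boundary and the cuts. Thus, up to homotopy equivalence, $\bK_U$ is obtained from $\bK$ by removing one $d$--cell and attaching $|U|-1$ cells of dimension $d-1$.
\end{proof}

\begin{defn}
A tower of cofunctors $P$ under a cofunctor $M$ \emph{interpolates} $M$ if, for all $k$, $P_k$ has degree $\le k$ and $M\ra P_k$ is an equivalence on $\Gamma_k$.
\end{defn}

\begin{cor}\label{comparison}
If $P$ and $Q$ both interpolate $M$, then the maps
$$P_k\ra\Lambda_kP_k\leftarrow\Lambda_kM\ra\Lambda_kQ_k\leftarrow Q_k$$
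are equivalences of towers under $M$.
\end{cor}

\begin{proof}
The theorem applies to the outer maps. The inner maps are Kan extensions of equivalences.
\end{proof}

When $M$, $P$ and $Q$ are given by continuous functors and strict maps, formula (\ref{kan}) makes this a zigzag of strict natural transformations.

\subsection{Homogeneous cofunctors}

Call a cofunctor \emph{$k$--homogeneous} if it has degree $\le k$ and vanishes on $\Gamma_{k-1}$. The $k^{th}$ fiber of an interpolating tower is an example. As in the calculi of Goodwillie and Weiss, such cofunctors are determined by their values on a groupoid.

\begin{cor}\label{homogeneous}
If $F$ and $G$ are $k$--homogeneous, then restriction $\Nat(G,F)\ra\Nat(G|_{\B_k},F|_{\B_k})$ is an equivalence.
\end{cor}

\begin{proof}
By Theorem~\ref{interpolation thm} we may work with contravariant functors on $\Gamma_k$. For $\bS\in\B_k$, let $h_\bS=\Gamma_k(-,\bS)_+$, and let $\partial h_\bS$ be the subfunctor of maps that are not surjective. It is the homotopy colimit of the $h_{\mathbf R}$ over the proper subobjects $\mathbf R\subset\bS$, because among those containing the image of a given nonsurjective map there is a least one. As $F$ vanishes on each $\mathbf R$, the Yoneda lemma gives $\Nat(\partial h_\bS\sm Z,F)\simeq*$ for every spectrum $Z$. Hence
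$$\Nat((h_\bS/\partial h_\bS)\sm Z,F)\simeq\Map(Z,F(\bS)).$$
Now put $\bar G=\hocolim_{\bS\in\B_k}(h_\bS/\partial h_\bS)\sm G(\bS)$. A surjection onto $\bS$ in $\Gamma_k$ is an isomorphism, so $\bar G$ vanishes on $\Gamma_{k-1}$ and restricts to $G$ on $\B_k$. Taking the limit of the last display over $\B_k$, with $Z=G(\bS)$, shows that restriction
$$\Nat(\bar G,F)\ra\Nat(G|_{\B_k},F|_{\B_k})$$
is an equivalence. In the case $F=G$, the identity therefore extends to a map $\bar G\ra G$. This map is an equivalence at every object of $\Gamma_k$, so we may replace $\bar G$ by $G$.
\end{proof}

\section{The Product and Diagonal Theorems}\label{products}

\subsection{Two interpolating towers}

\begin{prop}\label{arone interpolates}
The tower $P^K$ interpolates $\Sinfty\MapT(K,X)_+$. There is a natural equivalence $F_k^K\simeq D_k^K$ which, on $\B_k$, is the identity of $\Sinfty X^{\sm S}$ under (\ref{F on sets}) and (\ref{D on sets}).
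\end{prop}

\begin{proof}
The first statement is Lemmas~\ref{finite sets} and~\ref{pigeonhole}. It follows that $F_k^K$ is $k$--homogeneous. So is $D_k^K$: it vanishes on $\Gamma_{k-1}$, and it has degree $\le k$ by Lemma~\ref{pigeonhole}, homotopy orbits being a colimit. By Corollary~\ref{homogeneous}, the equivalence on $\B_k$ and its inverse extend to mutually inverse natural transformations.
\end{proof}

This is our equivalence (\ref{fiber}).

\begin{prop}\label{smash interpolates}
If $P$ interpolates $M$ and $Q$ interpolates $M'$, each in one variable, then $P(K)\sm Q(L)$ interpolates $M(K)\sm M'(L)$ in two variables.
\end{prop}

\begin{proof}
Consider the cofunctor $F_i(P)(K)\sm F_j(Q)(L)$. Its total fiber for a system of holes in $(K,L)$ is the smash product of the total fiber of $F_i(P)$ for the holes in $K$ with that of $F_j(Q)$ for the holes in $L$. If there are more than $i+j$ holes, then more than $i$ lie in $K$ or more than $j$ lie in $L$, and one factor vanishes. So this cofunctor has degree $\le i+j$. By Lemma~\ref{tower lemma} and induction on $k$, $(P\sm Q)_k$ has degree $\le k$.

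Now let $K$ and $L$ be finite sets of sizes $s$ and $t$, with $s+t\le k$. The tower $P(K)$ is constant from stage $s$ on, and $Q(L)$ from stage $t$ on. Hence $P_i(K)\sm Q_j(L)\ra P_{\min(i,s)}(K)\sm Q_{\min(j,t)}(L)$ is an equivalence. This says that the diagram on the triangle $i+j\le k$ is the right Kan extension of its restriction to the rectangle $i\le s$, $j\le t$. Its limit is therefore $P_s(K)\sm Q_t(L)$, to which $M(K)\sm M'(L)$ maps by an equivalence.
\end{proof}

\subsection{The Product Theorem}

\begin{proof}[Proof of Theorem~\ref{product thm}]
Let
$$M(K,L)=\Sinfty\MapT(K\vee L,X)_+=\Sinfty\MapT(K,X)_+\sm\Sinfty\MapT(L,X)_+.$$
A system of holes in $(K,L)$ is a system of holes in $K\vee L$, and a pair of finite sets has the same size as its wedge. So $P^{K\vee L}$ interpolates $M$, by Proposition~\ref{arone interpolates}. By Proposition~\ref{smash interpolates}, $P^K\sm P^L$ does too. Corollary~\ref{comparison} now gives an equivalence $\mu$ under $M$, which proves (1).

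For (2), note that $F_k^{K\vee L}$ is $k$--homogeneous. So is $F_i^K\sm F_j^L$, being a factor of the $k^{th}$ fiber of an interpolating tower. By Corollary~\ref{homogeneous} it suffices to compare $\mu_{i,j}$ and $\tau_{i,j}$ on the groupoid of pairs $(K,L)=(S_+,T_+)$ with $|S|+|T|=k$. The target vanishes unless $|S|=i$ and $|T|=j$, so assume this. Then (\ref{F on sets}) and (\ref{D on sets}) identify the source and target of both maps with
$$Y=\Sinfty X^{\sm(S\sqcup T)}=\Sinfty X^{\sm S}\sm\Sinfty X^{\sm T},$$
compatibly with (\ref{fiber}). We check that both maps become the identity of $Y$, naturally for bijections of $S$ and of $T$.

For $\mu_{i,j}$, Lemma~\ref{tower lemma} and part (1) give a natural commutative diagram
$$\xymatrix@C=3em{
F_k^{K\vee L}\ar[d]_{\mu_{i,j}}\ar[r]&P_k^{K\vee L}\ar[d]&M(K,L)\ar[l]_-{e_k}^-{\sim}\ar@{=}[d]\ar[r]^-{q}&Y\ar@{=}[d]\\
F_i^K\sm F_j^L\ar[r]&P_i^K\sm P_j^L&M(K,L)\ar[l]_-{e_i\sm e_j}^-{\sim}\ar[r]^-{q\sm q}&Y,}$$
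in which the second vertical map is $\mu$ followed by the projection. The two rows are the identifications given by (\ref{F on sets}), so $\mu_{i,j}$ is the identity.

For $\tau_{i,j}$, the map $\iota$ is the inclusion of the $(\Sigma_i\times\Sigma_j)$--orbit $\Omega_S\times\Omega_T$ into $\Omega_{S\sqcup T}$, with basepoints added. So $\tau_{i,j}$ is the identity by Lemma~\ref{transfer lemma}.
\end{proof}

\subsection{The Diagonal Theorem}

\begin{proof}[Proof of Theorem~\ref{diagonal thm}]
This follows formally, as in \cite{ak}. On mapping spaces $\nabla^*$ is the diagonal $\Delta$, so (1) follows from Theorem~\ref{product thm}(1) and the naturality of $e^K$ in $K$. Since (\ref{fiber}) is natural in $K$, the $(i,j)$ component of $\Psi$ on fibers is $\tau_{i,j}\circ\nabla^*$. The transfer commutes with the map induced by the $\Sigma_k$--map $\nabla^{(k)}:(K\vee K)^{(k)}\ra K^{(k)}$, and $\nabla^{(k)}\circ\iota=\pi$. This gives (2).
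\end{proof}

\section{Compatibility results}\label{compatibility}

Interpolation also shows that there was no choice in the construction of $\mu$.

\begin{prop}
If $P$ and $Q$ both interpolate $M$, then the space of maps of towers $P\ra Q$ under $M$ is contractible.
\end{prop}

\begin{proof}
The space of all maps of towers $P\ra Q$ is a homotopy limit of the spaces $\Nat(P_l,Q_k)$ with $l\ge k$. By Theorem~\ref{interpolation thm}, each of these maps to $\Nat(M,Q_k)$ by an equivalence. So precomposition with $M\ra P$ is an equivalence onto the space of maps from the constant tower $M$ to $Q$, and its fibers are contractible.
\end{proof}

Thus property (1) of Theorem~\ref{product thm} determines $\mu$ among maps natural in $K$, $L$ and $X$, and it implies property (2). The zigzag constructed in \cite{ak} is continuous in $K$ and $L$ and satisfies (1), so it agrees with ours.

\begin{rem}
In \cite{ak}, the equivalence (\ref{fiber}) is obtained from the norm map of the $\Sigma_k$--spectrum $\MapS(K^{(k)},X^{\sm k})$. On $\B_k$ this spectrum has the form $\MapS(\Omega_+,Y)$ with $\Omega$ a free orbit. For such a spectrum the norm map is, by its usual normalization, the identification (\ref{torsor}) followed by the diagonal $Y\simeq\MapS(\Omega_+,Y)^{h\Sigma_k}$. By Corollary~\ref{homogeneous}, their equivalence is therefore the one in Proposition~\ref{arone interpolates}.
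\end{rem}

\end{document}
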